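\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algpseudocode}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbb{P}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}

\title{Low-Risk $\ell_2/\ell_2$ Sparse Recovery:\\ Fewer Rounds and Tight Measurement Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}
\maketitle

\begin{abstract}
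We consider $(1+\eps)$-approximate $\ell_2/\ell_2$ sparse recovery when the failure probability $\delta$ has to be \emph{very small}. With $\Oh(\eps^{-1}k\log(n/k))$ measurements, the sublinear-time schemes of Li, Nakos and Woodruff (APPROX'18) fail with probability $e^{-k/\log^3k}$, and with slightly more they reach $(n/k)^{-k/\log k}$ if $k=n^{\Omega(1)}$. The same authors pose the problem of finding the right number of measurements in all four parameters. We prove the following.
\begin{enumerate}
\item (Sublinear-Time Recovery) For every $k$, we reach failure probability $(n/k)^{-k/\log\log k}$ with $\Oh(\eps^{-1}k\log(n/k))$ measurements. The decoding time drops from $\tOh(k^2/\eps)$ to $\tOh((k/\eps)^{1+\alpha}+k^{3/2})$, for any constant $\alpha>0$. For general $\delta$ the scheme uses $\Oh(\eps^{-1}(k\log(n/k)+\log(1/\delta)\log\log k))$ measurements.
\item (Optimal Worst-Case Bounds) With $\Lambda=k\log(en/k)+\log(1/\delta)$, the measurement complexity is $\Theta(\min\{\Lambda/\eps,\sqrt{n\Lambda},n\})$ for all $n$, $k$, $\eps\le1$ and $\delta\le1/40$. The upper bound has a polynomial-time decoder. This solves the problem above for worst-case signals.
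\end{enumerate}
\end{abstract}

\section{Introduction}

Recovering the large coordinates of a vector from a short linear sketch is a basic task in streaming algorithms and in compressed sensing. A signal $x\in\R^n$ is observed through $\Phi x$, where $\Phi$ has $m\ll n$ rows, and we want an approximation to $x$ that is almost as good as its best $k$-sparse approximation. When the error is measured in the Euclidean norm, no fixed matrix with $o(n)$ rows serves all signals~\cite{CDD09}. The matrix must then be random, and it fails on a given signal with some probability $\delta$. The smaller $\delta$ is, the larger the family of signals on which one matrix can safely be reused.

For constant $\delta$ the problem is well understood. Gilbert, Li, Porat and Strauss~\cite{GLPS12} obtained a $(1+\eps)$-approximation from $\Oh(\eps^{-1}k\log(n/k))$ measurements in sublinear time. Price and Woodruff~\cite{PW11} proved a matching lower bound for $\eps>\sqrt{k\log n/n}$. Nakos and Song~\cite{NS19} and Fischer and Nakos~\cite{FN25} gave faster decoders, still with constant $\delta$. Larsen et al.~\cite{LNNT16} reach $\delta=1/\poly(n)$ with $\Oh(\eps^{-1}k\log n)$ measurements.

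The study of much smaller $\delta$ began with Gilbert, Ngo, Porat, Rudra and Strauss~\cite{GNPRS13}. For a constant approximation factor they showed that $\Omega(k\log(n/k)+\log(1/\delta))$ measurements are needed, which matches a $\poly(n)$-time scheme of Cohen, Dahmen and DeVore~\cite{CDD07}. For $k=n^{\Omega(1)}$ they also gave a sublinear-time scheme with $\delta=(n/k)^{-k/\poly(\log k)}$. Li, Nakos and Woodruff~\cite{LNW18} improved its dependence on $\eps$ and lowered $\delta$ to $(n/k)^{-k/\log k}$. For unrestricted $k$ they obtained $\delta=e^{-k/\log^3k}$. To our knowledge these are still the best sublinear-time results in this regime.

Two gaps remain. First, the natural target for $\Oh(\eps^{-1}k\log(n/k))$ measurements is $\delta=(n/k)^{-k}$, and for general $k$ the known exponent misses it by a factor of $\log(n/k)\log^3k$. Second, the joint dependence of $m$ on $n,k,\eps,\delta$ has been open even with unlimited decoding time. This question is raised in~\cite{LNW18} and treated there for random signals from the spiked-covariance model. We reduce the first gap to $\log\log k$ and close the second.

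\subsection{Problem Formulation}

Logarithms are natural unless a base is shown. For $S\subseteq[n]$ we write $\bar S=[n]\setminus S$, and $x_S$ is the vector that agrees with $x$ on $S$ and vanishes elsewhere. The set $H_k(x)$ indexes the $k$ entries of largest magnitude, with ties resolved by a fixed rule, and $x_{-k}=x-x_{H_k(x)}$.

\begin{definition}[$\ell_2/\ell_2$ system]
An \emph{$(n,k,\eps,\delta)$-system with $m$ measurements} is a distribution over matrices $\Phi\in\R^{m\times n}$ together with a decoder $\mathcal R$ such that, for every $x\in\R^n$, the output $\hat x=\mathcal R(\Phi,\Phi x)$ obeys
\[
\Pr\left\{\|x-\hat x\|_2^2\le(1+\eps)\|x_{-k}\|_2^2\right\}\ge1-\delta .
\]
\end{definition}

This is the definition used in~\cite{LNW18}. As there, the description of $\Phi$ is stored for free. Looking up a stored hash value or sign takes unit time, and so does an arithmetic operation. The notation $\Oh_\alpha$ hides constants that depend on $\alpha$, and $\tOh$ hides these and factors of $\poly(\log n)$.

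\subsection{Our Results}

\noindent\textbf{Sublinear-time recovery.} Our main result is a system for every $\delta$ with
\[
\Oh\left(\eps^{-1}\left(k\log(n/k)+\log(1/\delta)\log\log k\right)\right)
\]
measurements. Table~\ref{tab:results} compares it with earlier work at the budget $\Oh(\eps^{-1}k\log(n/k))$. The exponent of the failure probability grows by a factor of $\log(n/k)\log^3k/\log\log k$ over the general result of~\cite{LNW18}, and by $\log k/\log\log k$ over their result for $k=n^{\Omega(1)}$. The decoder is also faster than both by $\tilde\Omega(\sqrt k)$ whenever $\eps\ge k^{-\Oh(1)}$. This covers every nontrivial case with $k=n^{\Omega(1)}$.

The result has three limitations. We do not know whether the factor $\log\log k$ can be removed in sublinear time. The scheme with $\delta=e^{-\sqrt k/\log^3k}$ in~\cite{LNW18} has a smaller stated running time than ours. Finally, like constructions from optimal unbalanced expanders, ours is not explicit: the hash functions are conditioned on expansion properties that we cannot test efficiently. These properties do not depend on the signal.

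\medskip
\noindent\textbf{Number of measurements.} We determine the measurement complexity up to an absolute constant. With $\Lambda=k\log(en/k)+\log(1/\delta)\le n$, it is $\Theta(\Lambda/\eps)$ for $\eps\ge\sqrt{\Lambda/n}$, and it stays at $\Theta(\sqrt{n\Lambda})$ for all smaller $\eps$, including $\eps=0$. In the first range, the only loss of our sublinear-time scheme is therefore the factor $\log\log k$ on the term $\log(1/\delta)$.

\begin{table}
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Paper & Measurements & Decoding Time & Failure Probability\\
\hline
\cite{GLPS12,NS19} & $\eps^{-1}k\log(n/k)$ & $k/\eps$ & constant\\
\hline
\cite{LNNT16} & $\eps^{-1}k\log n$ & $k/\eps$ & $1/\poly(n)$\\
\hline
\cite{GNPRS13}$^*$ & $\eps^{-11}k\log(n/k)$ & $k^2\poly(1/\eps)$ & $(n/k)^{-k/\log^{13}k}$\\
\hline
\cite{LNW18} & $\eps^{-1}k\log(n/k)$ & $k^{1+\alpha}/\eps$ & $e^{-\sqrt k/\log^3k}$\\
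\cite{LNW18} & $\eps^{-1}k\log(n/k)$ & $k^2/\eps$ & $e^{-k/\log^3k}$\\
\cite{LNW18}$^*$ & $\eps^{-1}k\log(n/(\eps k))$ & $k^2/\eps$ & $(n/k)^{-k/\log k}$\\
\hline\hline
Corollary~\ref{cor:main} & $\eps^{-1}k\log(n/k)$ & $(k/\eps)^{1+\alpha}+k^{3/2}$ & $(n/k)^{-k/\log\log k}$\\
Theorem~\ref{thm:upper} & $\eps^{-1}k\log(n/k)$ & $\poly(n)$ & $(n/k)^{-k}$\\
\hline
\end{tabular}
\caption{$(1+\eps)$-approximate $\ell_2/\ell_2$ systems. We omit $\Oh(\cdot)$ from the measurements and $\tOh(\cdot)$ from the times, and $\alpha>0$ is any constant. Starred rows assume $k=n^{\Omega(1)}$. The row for~\cite{GNPRS13} is as reported in~\cite{LNW18}.}\label{tab:results}
\end{table}

\section{Our Techniques}

\subsection{Sublinear-Time Sparse Recovery}

We keep the loop of~\cite{GLPS12,PS12,GNPRS13,LNW18}. Each round applies a fresh sketch, called a weak system, to the current residual and subtracts what it finds. In those papers a round reduces the number of unresolved coordinates by a constant factor, so there are $\log k$ rounds. Each of them must fail with probability at most $\delta$, and so each pays for $\log(1/\delta)$ again. We show that a round can go from $s$ unresolved coordinates to about $s^2/k$. The ratio $k/s$ is then squared each time, and $\Oh(\log\log k)$ rounds suffice.

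Informally, a round with $s$ unresolved coordinates is a \textsc{Count-Sketch}~\cite{CCF02} with about $s/\eps$ buckets per table. It can therefore afford $D\approx(k/s)\log(n/k)$ tables. We give each coordinate a weight, namely its energy in units of the noise that one bucket tolerates, capped at $1$. The residual then splits into two parts.

The first part consists of the head of $x$ and the coordinates touched in earlier rounds. It has $\Oh(k)$ entries but total weight only $\Oh(s)$. We handle it for all signals at once, by conditioning the hash functions on an expansion property. It then disturbs only about $s\log(n/k)/D\approx s^2/k$ coordinates.

The second part is the untouched tail. Its total weight can be $s/\eps$, which is too much for the same argument. However, each of its weights is $\Oh(s/k)$, and this multiplies the Chernoff exponent by $k/s$. The chance that it disturbs $t\approx s^2/k$ coordinates is $e^{-\Omega(Dtk/s)}=(n/k)^{-\Omega(k)}$.

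The last round starts from $s\approx\sqrt k$, so no column has more than $\tOh(\sqrt k)$ nonzero entries. This lowers the cost of updating the residual, which is the source of the $k^2$ in~\cite{LNW18}, to $\tOh(k^{3/2})$.

For fast identification we cut an encoding of each index into pieces and link the pieces along an expander. This idea comes from Gilbert et al.~\cite{GLPS17} and Larsen et al.~\cite{LNNT16}. Our version has two additional features. Its hash functions satisfy the one moment inequality that our analysis needs from fully independent hashing. Its decoder also finds \emph{every} coordinate that exceeds its own noise level, so identification adds nothing to the failure probability. This is what removes the assumption $k=n^{\Omega(1)}$.

\subsection{Number of Measurements}

For the upper bound we run iterative hard thresholding~\cite{BD09} on Gaussian measurements and keep more than $k$ entries, as in~\cite{PW11,JTK14}. For very small $\eps$ it is cheaper to measure a random subspace as well, which removes a small fraction of the tail. The lower bound uses spikes in Gaussian noise, like those of~\cite{PW11,LNW18}. We compare the true experiment with one in which the spikes are absent from the measurements. One direction of the Kullback--Leibler divergence gives the term $k\log(en/k)$, and the other gives $\log(1/\delta)$.

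\section{Formal Statement of Results}

Throughout, $1\le k\le n$ and $\Lambda=k\log(en/k)+\log(1/\delta)$. Section~\ref{sec:sublinear} proves Theorem~\ref{thm:main}, and Section~\ref{sec:tight} proves Theorems~\ref{thm:upper} and~\ref{thm:lower}. We have not tried to optimize constants.

\subsection{Sublinear-Time Sparse Recovery}

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $\alpha\in(0,1]$. Let $\eps\in(0,1]$, $\delta\in(0,1/2]$, and
\[
m_0=\frac1\eps\left(k\log\frac{en}{k}+\log\frac1\delta\cdot\log\log(4k)\right).
\]
There is an $(n,k,\eps,\delta)$-system with $\Oh_\alpha(m_0)$ measurements. Its decoder is deterministic, outputs an $\Oh(k)$-sparse vector, and always runs in time
\[
\tOh\left((k/\eps)^{\alpha}m_0+k^{3/2}+\sqrt k\log(1/\delta)\right).
\]
\end{theorem}

Making the two terms of $m_0$ equal gives the following.

\begin{corollary}\label{cor:main}
For all $k$ there is a system with $\Oh_\alpha(\eps^{-1}k\log(en/k))$ measurements, failure probability $(en/k)^{-k/\log\log(4k)}$, and decoding time $\tOh((k/\eps)^{1+\alpha}+k^{3/2})$.
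\end{corollary}

\subsection{Number of Measurements}

In the next two theorems $\eps=0$ is allowed, and $\Lambda/0=\infty$.

\begin{theorem}[Upper Bound]\label{thm:upper}
For $\eps\in[0,1]$ and $\delta\in(0,1/2]$ there is an $(n,k,\eps,\delta)$-system with $\Oh(\min\{\Lambda/\eps,\sqrt{n\Lambda},n\})$ measurements. Its decoder solves at most one linear program and performs $\poly(n)$ further operations.
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
For $\eps\in[0,1]$ and $\delta\in(0,1/40]$, every $(n,k,\eps,\delta)$-system uses $\Omega(\min\{\Lambda/\eps,\sqrt{n\Lambda},n\})$ measurements.
\end{theorem}

\begin{remark}
The bound $\sqrt{n\Lambda}$ uses a dense output, which the definition permits. If $k=1$, $\delta\le\eps$ and $n=\Theta(\eps^{-1}\log(1/\delta))$, it equals $\Oh(\eps^{-1/2}\log(1/\delta))$. The spiked-covariance lower bound $\Omega(\eps^{-1}\log(1/\delta))$ of~\cite{LNW18} therefore needs a larger $n$ than is assumed there, or a restriction on the output.
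\end{remark}

\section{Sublinear-Time Sparse Recovery}\label{sec:sublinear}

In this section $\gamma=10^{-7}$, $\eta=\gamma/16$ and $\beta=2\cdot10^{-5}$.

\subsection{Toolkit}

\begin{fact}[Binary Codes, \cite{Forney66}]\label{fact:codes}
There is a constant $C_1$ such that, for all integers $\ell\ge1$ and $\ell'\ge C_1\ell$, some code $\{0,1\}^\ell\to\{0,1\}^{\ell'}$ can be encoded, and decoded from $\ell'/10$ errors, in time $\poly(\ell')$.
\end{fact}

We write $e(F,F')$ for the number of edges between disjoint vertex sets $F$ and $F'$. The next fact follows by deleting the loops of a regular multigraph whose normalized second eigenvalue is at most $1/100$.

\begin{fact}[Expanders, see~\cite{Vadhan12}]\label{fact:expander}
There is a constant $\Delta$ such that, for every $c\ge1$, some loopless multigraph $\mathcal H_c$ on $[c]$ has maximum degree at most $\Delta$ and satisfies $e(F,[c]\setminus F)\ge0.99\Delta|F|(1-|F|/c)$ for all $F\subseteq[c]$.
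\end{fact}

A \emph{partial lift} of $\mathcal H_c$ is a multigraph on $[c]\times[N]$ that consists of one partial matching between $\{v\}\times[N]$ and $\{v'\}\times[N]$ for each edge $vv'$ of $\mathcal H_c$. A map $f:[c]\to[N]$ is \emph{consistent outside} $F_0\subseteq[c]$ if, for each edge $vv'$ with $v,v'\notin F_0$, the matching of that edge joins $(v,f(v))$ to $(v',f(v'))$. The next lemma is a form of the cluster-preserving clustering of~\cite{LNNT16}. Appendix~\ref{app:cluster} gives a short proof.

\begin{lemma}[Clustering]\label{lem:cluster}
Given a partial lift of $\mathcal H_c$, a deterministic algorithm lists $N\poly(c)$ maps $[c]\to[N]$ in time $N\poly(c)$, with the following property. If $|F_0|\le\beta c$ and $f$ is consistent outside $F_0$, then some listed map agrees with $f$ on at least $9c/10$ points of $[c]\setminus F_0$.
\end{lemma}

\begin{fact}[Random Signs]\label{fact:signs}
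Let $Y=\sum_i\sigma_ir_i$ with independent uniform signs $\sigma_i$, and let $v=\sum_ir_i^2$. If $\lambda\ge0$ and $2\lambda v<1$, then $\E e^{\lambda Y^2}\le(1-2\lambda v)^{-1/2}$.
\end{fact}
\begin{proof}
With an independent $g\sim N(0,1)$, we have $\E e^{\lambda Y^2}=\E e^{\sqrt{2\lambda}gY}\le\E e^{\lambda vg^2}=(1-2\lambda v)^{-1/2}$.
\end{proof}

\subsection{Identification and Estimation}

\begin{definition}[Layout]
A \emph{$(B,D,q)$-layout} has $D$ tables, where $\gamma D$ is an integer. Each table has $B$ buckets, and each bucket has $q$ counters. The layout assigns to each $i\in[n]$ a set $\Gamma(i)$ of $D$ buckets, one per table, and one counter in each of these buckets. We put $\Gamma(T)=\bigcup_{i\in T}\Gamma(i)$.

To sketch $r\in\R^n$, draw independent uniform signs $\sigma_{i,u}$. For each $i$ and $u\in\Gamma(i)$, add $\sigma_{i,u}r_i$ to the counter of $i$ in bucket $u$. Let $\xi_{i,u}$ be the Euclidean norm of the vector in $\R^q$ that the coordinates other than $i$ contribute to $u$. The \emph{noise level} $\tau_i$ is twice the $(6\gamma D)$-th largest of the numbers $\xi_{i,u}$, $u\in\Gamma(i)$.
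\end{definition}

\begin{definition}[Spread]
A random layout is \emph{spread} if $\Gamma(1),\dots,\Gamma(n)$ are independent and, for every $i$ and every fixed set $Y$ of buckets,
\begin{equation}\label{eq:spread}
\E e^{|\Gamma(i)\cap Y|}\le e^{4|Y|/B}.
\end{equation}
\end{definition}

Independent uniform hashing is spread. Indeed, if $Y_l$ is the part of $Y$ in table $l$, the left side of~\eqref{eq:spread} is
\begin{equation}\label{eq:uniform}
\prod_l\left(1+(e-1)|Y_l|/B\right)\in\left[1+|Y|/B,\ e^{2|Y|/B}\right].
\end{equation}
We first show that a short list of bucket patterns is enough for~\eqref{eq:spread}.

\begin{lemma}\label{lem:names}
Let $B\ge2$, $d\ge1$ and $N=\lceil3Be^d\log(2dB)\rceil$. Given $d$ tables of $B$ buckets, there are sets $g(1),\dots,g(N)$, each with one bucket per table, such that $\frac1N\sum_{\nu=1}^Ne^{|g(\nu)\cap Y|}\le e^{4|Y|/B}$ for every set $Y$ of buckets.
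\end{lemma}
\begin{proof}
Choose the sets uniformly and independently, and fix $Y\ne\emptyset$. The variables $e^{|g(\nu)\cap Y|}-1$ lie in $[0,e^d]$. By~\eqref{eq:uniform}, their mean $\mu$ satisfies $\mu\ge|Y|/B$ and $1+2\mu\le(1+\mu)^2\le e^{4|Y|/B}$. By the Chernoff bound, their average exceeds $2\mu$ with probability at most $\exp(-N\mu e^{-d}/3)\le(2dB)^{-|Y|}$. The sum of these bounds over $Y\ne\emptyset$ is $(1+\frac1{2dB})^{dB}-1<1$.
\end{proof}

\begin{lemma}[Decoding]\label{lem:decode}
Let $2\le B\le n$ and $\log(en/B)\le D^*\le n$. There is a spread random $(B,D,q)$-layout with $D^*\le D=\Oh_\alpha(D^*)$ and $q=\Oh_\alpha(1)$, and a deterministic decoder, with the following property. For every outcome of the layout and the signs, and every $r\in\R^n$, the decoder takes the sketch of $r$ and in time $\tOh(B^{1+\alpha}D)$ lists the nonzero entries of a vector $\tilde r$ with
\[
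|\tilde r_i-r_i|\le\tau_i\qquad\text{for all }i\in[n].
\]
Any column of the sketching matrix can be computed in time $\tOh(D)$.
\end{lemma}
\begin{proof}
Call $u\in\Gamma(i)$ \emph{noisy} for $i$ if $\xi_{i,u}>\tau_i/2$. There are fewer than $6\gamma D$ such buckets. The \emph{median estimate} of $r_i$ is the median, over $u\in\Gamma(i)$, of $\sigma_{i,u}$ times the counter of $i$ in $u$. It is within $\tau_i/2$ of $r_i$. It thus suffices to find $\tOh(B^{1+\alpha})$ candidates that include every $i$ with $|r_i|>\tau_i$. We then use the median estimate on the candidates and zero elsewhere.

If $n\le B^{1+\alpha}$, use independent uniform hashing with $q=1$, and let all of $[n]$ be candidates. From now on $n>B^{1+\alpha}$, so that $D^*\ge\frac\alpha2\log n$.

\medskip\noindent\textbf{Buckets.} Let $d=\lceil\alpha\log B\rceil$ and $c=\lceil C_1\lceil\log_2n\rceil/d\rceil$. A \emph{chunk} consists of $d$ tables. A \emph{block} consists of $c$ chunks, which we identify with the vertices of $\mathcal H_c$. We use $R$ blocks, where $R$ is the least multiple of $1/\gamma$ with $D:=Rcd\ge D^*$. Since $cd=\Oh(\log n)$, we have $D=\Oh_\alpha(D^*)$.

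Take $N=\tOh(B^{1+\alpha})$ and $g$ from Lemma~\ref{lem:names}. In each chunk $v$, coordinate $i$ receives an independent uniform \emph{name} $f_v(i)\in[N]$ and uses the buckets $g(f_v(i))$. Multiplying the bound of Lemma~\ref{lem:names} over the chunks gives~\eqref{eq:spread}.

\medskip\noindent\textbf{Counters.} Encode $i$ in $cd$ bits by Fact~\ref{fact:codes}, and cut this outer codeword into $c$ pieces of $d$ bits. The \emph{message} of $i$ in chunk $v$ consists of the piece for $v$ and the names $f_{v'}(i)$ at the neighbours $v'$ of $v$ in its block. It has $\Oh(d+\log N)=\Oh_\alpha(d)$ bits. Encode it by Fact~\ref{fact:codes} in $bd$ bits, where $b=\Oh_\alpha(1)$. We read this inner codeword as $d$ symbols from an alphabet of size $q=2^b$. The $l$-th symbol selects the counter of $i$ in the $l$-th table of the chunk. A column can be computed from this description in time $\tOh(D)$.

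\medskip\noindent\textbf{Decoder.} For each chunk $v$ and each $\nu\in[N]$, record which counter has the largest magnitude in each bucket of $g(\nu)$. Decode these $d$ symbols to a message for $(v,\nu)$, taking an arbitrary message if decoding fails.

In each block, form a partial lift as follows. For an edge $vv'$, join $(v,\nu)$ to $(v',\nu')$ if the message of each gives the name of the other. Apply Lemma~\ref{lem:cluster}. For every listed map $f'$, concatenate the pieces in the messages of the vertices $(v,f'(v))$ and decode the outer code. This gives $\tOh(N)$ indices per block. The candidates are the indices found in at least half of the blocks, so there are $\tOh(N)$ of them. The total time, including the median estimates, is $\tOh(ND)$.

\medskip\noindent\textbf{Correctness.} Let $|r_i|>\tau_i$. In a bucket that is not noisy for $i$, the counter of $i$ has magnitude greater than $\tau_i/2$, and every other counter has magnitude at most $\tau_i/2$. The recorded symbol is then correct. Call a chunk \emph{bad} if it has more than $d/10$ buckets that are noisy for $i$. In every other chunk $v$, the message decoded for $(v,f_v(i))$ is the message of $i$.

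At most $60\gamma Rc$ chunks are bad. So in at least half of the blocks, the set $F_0$ of bad chunks has size at most $120\gamma c\le\beta c$. In such a block the map $v\mapsto f_v(i)$ is consistent outside $F_0$. Some listed map therefore yields at least $9c/10$ correct pieces, and the outer decoder returns $i$. Hence $i$ is a candidate.
\end{proof}

\subsection{Weak System}

The next lemma is the core of the proof. It shows that the noise levels are small outside a very small exceptional set $X$.

\begin{lemma}[Noise Levels]\label{lem:noise}
Consider a spread random $(B,D,q)$-layout with $B\le n$, and integers $1\le t\le p\le M\le\eta B$ with
\begin{equation}\label{eq:Dt}
\gamma Dt\ge8M\log(en/M).
\end{equation}
There is an event $\mathcal E$ of probability at least $1/2$, determined by the layout, such that the following holds when the layout is drawn conditioned on $\mathcal E$. Fix $r\in\R^n$ and $V>0$, and let $w_i=\min\{1,r_i^2/V\}$. Then there is a set $X\subseteq[n]$, determined by $w$ and the layout, with two properties.
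\begin{enumerate}
\item[(a)] Suppose that $w=w'+w''$ with $w',w''\ge0$, $\|w'\|_1\le M$, $\|w''\|_1\le\eta B$ and $\|w''\|_\infty\le\omega$, where $0<\omega\le1$. Then
\[
\Pr\{|X|>2(t-1)\}\le2\exp\left(-\frac{\gamma Dt}{2\omega}\right).
\]
\item[(b)] With no assumption on $w$, the variable $Z=\max\{\|\tau_A\|_2^2:A\subseteq\bar X,\ |A|\le p\}$ satisfies
\[
\E\exp\left(\frac{\gamma DZ}{16V}\right)\le e^{pD}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The function $l\log(en/l)$ increases on $[1,n]$, so~\eqref{eq:Dt} gives $\log(en/t)\le\gamma D/8$. In particular $\gamma D\ge8$. Also, for $t\le l\le n$, the number of subsets of $[n]$ of size at most $l$ is at most $(en/l)^l\le e^{\gamma Dl/8}$.

\medskip\noindent\textbf{The event $\mathcal E$.} For a set $T$ of size $t$ and a vector $y\ge0$, define the linear form
\[
W_T(y)=\sum_{i\notin T}y_i\,|\Gamma(i)\cap\Gamma(T)|.
\]
Suppose that $\|y\|_\infty\le\omega$ and $\|y\|_1\le\eta B$, and condition on $\Gamma(T)$. By independence, Jensen's inequality for the exponents $y_i/\omega\le1$, and~\eqref{eq:spread},
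\[
\E e^{W_T(y)/\omega}\le\prod_{i\notin T}\left(e^{4Dt/B}\right)^{y_i/\omega}\le e^{\gamma Dt/(4\omega)}.
\]
Markov's inequality gives
\begin{equation}\label{eq:W}
\Pr\{W_T(y)\ge\gamma Dt\}\le e^{-3\gamma Dt/(4\omega)}.
\end{equation}
Let $\mathcal E$ be the event that both of the following hold.
\begin{itemize}
\item[(E1)] $|\Gamma(T)|>(1-\gamma)D|T|$ whenever $t\le|T|\le2M$.
\item[(E2)] $W_T(\mathbf 1_S)<\gamma Dt$ whenever $|T|=t$ and $|S|=M$.
\end{itemize}
For (E1), fix $T$ of size $l$ and expose its elements one at a time. The earlier elements occupy at most $2MD\le2\eta BD$ buckets, so~\eqref{eq:spread} gives $\E e^{Dl-|\Gamma(T)|}\le e^{8\eta Dl}=e^{\gamma Dl/2}$. Thus $T$ violates (E1) with probability at most $e^{-\gamma Dl/2}$. The union bound over $T$ gives at most $\sum_{l\ge1}e^{-3\gamma Dl/8}\le\sum_{l\ge1}e^{-3l}<0.1$.

For (E2) there are at most $e^{\gamma Dt/4}$ pairs $(S,T)$, by~\eqref{eq:Dt}. By~\eqref{eq:W} with $\omega=1$, it fails with probability at most $e^{-\gamma Dt/2}\le e^{-4}$. Hence $\Pr(\mathcal E)\ge1/2$.

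\medskip\noindent\textbf{The set $X$.} Call a bucket $u\in\Gamma(i)$ \emph{heavy} for $i$ if the other coordinates in $u$ have total weight $w$ at least $1$. If $u$ is not heavy for $i$, then these coordinates satisfy $\sum r_{i'}^2<V$. Let $X'$ be the set of coordinates that have at least $4\gamma D$ heavy buckets.

Let $X''$ be a largest set with $|X''|\le2M$ and $|\Gamma(X'')|\le(1-\gamma)D|X''|$. It exists because the empty set qualifies, and (E1) gives $|X''|\le t-1$. We put $X=X'\cup X''$.

\medskip\noindent\textbf{Proof of (a).} If $|X|>2(t-1)$, then $X'$ contains a set $T$ of size $t$. A bucket with $l\ge2$ members of $T$ contributes $l-1\ge l/2$ to $Dt-|\Gamma(T)|$. By (E1), fewer than $2\gamma Dt$ pairs $(i,u)$ with $i\in T$ and $u\in\Gamma(i)$ involve such a bucket. So at least $2\gamma Dt$ distinct buckets contain exactly one member of $T$ and are heavy for it. It follows that $W_T(w)\ge2\gamma Dt$.

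The vector $w'\in[0,1]^n$ is dominated by a convex combination of vectors $\mathbf 1_S$ with $|S|=M$. Hence $W_T(w')<\gamma Dt$ by (E2), and so $W_T(w'')\ge\gamma Dt$. By~\eqref{eq:W}, the unconditional probability that this happens for some $T$ is at most
\[
e^{\gamma Dt/8}\,e^{-3\gamma Dt/(4\omega)}\le e^{-\gamma Dt/(2\omega)}.
\]
Conditioning on $\mathcal E$ at most doubles it.

\medskip\noindent\textbf{Proof of (b).} Fix a layout in $\mathcal E$, so that only the signs are random. Fix $A\subseteq\bar X$ with $|A|\le p$. Every nonempty $T\subseteq A$ has $|\Gamma(T)|>(1-\gamma)D|T|$, since otherwise $X''\cup T$ would contradict the choice of $X''$. By Hall's theorem there are pairwise disjoint sets $\Gamma'(i)\subseteq\Gamma(i)$, $i\in A$, each of size $(1-\gamma)D$.

Delete from $\Gamma'(i)$ the buckets that are heavy for $i$. It now misses at most $5\gamma D$ buckets of $\Gamma(i)$. Whatever the signs are, it thus contains at least $\gamma D$ buckets with $\xi_{i,u}\ge\tau_i/2$. Therefore
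\[
\frac{\gamma D}{4}\|\tau_A\|_2^2\le\sum_{i\in A}\sum_{u\in\Gamma'(i)}\xi_{i,u}^2 .
\]
The right side has at most $pD$ terms. They involve distinct buckets, so they are independent. Each $\xi_{i,u}^2$ is the sum of the squares of $q$ independent signed sums, whose variances $v_1,\dots,v_q$ add up to less than $V$. By Fact~\ref{fact:signs},
\[
\E e^{\xi_{i,u}^2/(4V)}\le\prod_{l=1}^q\left(1-\frac{v_l}{2V}\right)^{-1/2}\le\left(1-\frac{\sum_lv_l}{2V}\right)^{-1/2}\le\sqrt2 .
\]
So $\E\exp(\gamma D\|\tau_A\|_2^2/(16V))\le2^{pD/2}$. Summing over the at most $e^{\gamma Dp/8}$ choices of $A$ proves (b).
\end{proof}

The weak system outputs the largest entries of $\tilde r$. We bound the effect of this by an exchange argument in the manner of~\cite{PW11}.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $|\tilde r_i-r_i|\le\tau_i$ for all $i$, and let $S,X\subseteq[n]$ have size at most $s$, where $1\le s\le n/5$. Put $I=H_{5s}(\tilde r)$, $r'=r-\tilde r_I$ and $A=(S\cup I)\setminus X$. Then $|A|\le6s$ and
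\[
\|r'_{\bar X}\|_2^2\le\|r_{\bar S}\|_2^2+3\|\tau_A\|_2^2 .
\]
\end{lemma}
\begin{proof}
Let $I'=I\setminus(S\cup X)$, $S'=S\setminus(I\cup X)$ and $\mu=\min_{i\in I}|\tilde r_i|$. Since $|I'|\ge3s$,
\[
3s\mu^2\le\|\tilde r_{I'}\|_2^2\le2\|r_{I'}\|_2^2+2\|\tau_{I'}\|_2^2 .
\]
For $i\in S'$ we have $r_i^2\le(\mu+\tau_i)^2\le\frac32\mu^2+3\tau_i^2$. Hence
\[
\|r'_{S'}\|_2^2=\|r_{S'}\|_2^2\le\|r_{I'}\|_2^2+\|\tau_{I'}\|_2^2+3\|\tau_{S'}\|_2^2 .
\]
On $I\setminus X$ we have $|r'_i|\le\tau_i$. On the set $O=[n]\setminus(S\cup I\cup X)$ we have $r'=r$. The sets $S'$, $I\setminus X$ and $O$ partition $\bar X$, so $\|r'_{\bar X}\|_2^2\le\|r_{I'}\|_2^2+\|r_O\|_2^2+3\|\tau_A\|_2^2$. Finally, $I'$ and $O$ are disjoint subsets of $\bar S$.
\end{proof}

\subsection{Overall Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $m_0\le n/C$ for a large absolute constant $C$. Otherwise we measure all of $x$ and output $x_{H_k(x)}$.

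\medskip\noindent\textbf{Parameters.} For $j\ge0$ let
\[
\bar s_j=4k\cdot2^{-2^j}16^{-j},\qquad s_j=\lfloor\bar s_j\rfloor,\qquad t_j=\lceil\bar s_{j+1}/2\rceil .
\]
Let $J\ge0$ be the least index with $\bar s_{J+1}\le2$. Then $s_0=2k$ and $t_J=1$. Also $\bar s_J\ge2$, which gives $2^J\le\log_2(2k)$. Since $\bar s_{j+1}\le\bar s_j/32$, for $j\le J$ we have
\[
2(t_j-1)\le s_{j+1}\le s_j,\qquad t_j\le\min\{s_j,k\},\qquad\sum\nolimits_ls_l\le3k .
\]
Put $K=10^4/\gamma$, $L=\log(5/\delta)$ and $a_j=K2^{-j}\sqrt{kt_j}$. The identity $\bar s_j^2=64k\cdot16^{-j}\bar s_{j+1}$ gives $s_j\le12\cdot4^{-j}\sqrt{kt_j}$, that is,
\begin{equation}\label{eq:sa}
s_j/a_j\le12\cdot2^{-j}/K .
\end{equation}
For $0\le j\le J$ set
\[
M_j=\lceil21a_j\rceil,\qquad B_j=\left\lceil\frac{M_j}{\eta\eps}\right\rceil,\qquad D_j^*=\frac{8M_j\log(en/M_j)}{\gamma t_j}+\frac{K^3L}{a_j}.
\]
Both $B_j$ and $D_j^*$ are $\Oh(m_0)$, so they are at most $n$.

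Take the layout of Lemma~\ref{lem:decode} for $(B_j,D_j^*)$, and let $D_j$ be its number of tables. Condition it on the event of Lemma~\ref{lem:noise} for $(t,p,M)=(t_j,6s_j,M_j)$, and let $\Phi_j$ be the resulting matrix. Lemma~\ref{lem:decode} holds for every outcome, so the conditioning does not affect it. The matrices $\Phi_0,\dots,\Phi_J$ are drawn independently and stacked to form $\Phi$. The decoder is Algorithm~\ref{alg:main}, whose output is $15k$-sparse.

\begin{algorithm}
\caption{Sparse recovery in $\Oh(\log\log k)$ rounds}\label{alg:main}
\begin{algorithmic}
\State $\hat x\gets0$
\For{$j=0$ to $J$}
\State $\tilde r\gets$ the output of the decoder of Lemma~\ref{lem:decode} on $\Phi_jx-\Phi_j\hat x$
\State $\hat x\gets\hat x+\tilde r_{I_j}$, where $I_j=H_{5s_j}(\tilde r)$
\EndFor
\State \Return $\hat x$
\end{algorithmic}
\end{algorithm}

\medskip\noindent\textbf{Invariant.} Let $z=x_{-2k}$, and let $\rho>0$ be any number with
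\begin{equation}\label{eq:rho}
\rho\ge\eps\|z\|_2^2+k\|z\|_\infty^2 .
\end{equation}
We show that $\|x-\hat x\|_2^2\le\|z\|_2^2+\rho$ with probability at least $1-\delta$. Since $\|z\|_2^2+k\|z\|_\infty^2\le\|x_{-k}\|_2^2$, equality in~\eqref{eq:rho} then gives the $\ell_2/\ell_2$ guarantee. If $z=0$ we let $\rho\downarrow0$ instead. The algorithm does not use $\rho$.

Let $r^{(j)}$ be the value of $x-\hat x$ before round $j$. It is independent of $\Phi_j$. Given the earlier rounds, apply Lemma~\ref{lem:noise} to $r^{(j)}$ with $V=\rho/a_j$, and call the resulting set and variable $X_j$ and $Z_j$. Put $S_0=H_{2k}(x)$ and $S_{j+1}=X_j$. Let $\mathcal G_j$ be the event that
\[
|X_l|\le2(t_l-1)\ \text{ for all }l<j,\qquad\text{and}\qquad3\sum\nolimits_{l<j}Z_l\le\rho .
\]
It is determined by the rounds before $j$. On $\mathcal G_j$, Lemma~\ref{lem:trunc} applies to each of those rounds and gives
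\begin{equation}\label{eq:inv}
|S_j|\le s_j,\qquad\big\|r^{(j)}_{\bar S_j}\big\|_2^2\le\|z\|_2^2+3\sum\nolimits_{l<j}Z_l\le\|z\|_2^2+\rho .
\end{equation}
On $\mathcal G_{J+1}$ the set $S_{J+1}$ is empty, because $t_J=1$. It thus suffices to show that $\Pr(\mathcal G_{J+1})\ge1-\delta$.

\medskip\noindent\textbf{Exceptional Sets.} Suppose that $\mathcal G_j$ holds. Let $U=S_0\cup S_j\cup I_0\cup\dots\cup I_{j-1}$, so that $|U|\le19k$. Outside $U$ the vector $r^{(j)}$ agrees with $z$. By~\eqref{eq:inv} and~\eqref{eq:rho},
\[
\big\|r^{(j)}_{U\setminus S_j}\big\|_2^2\le\|z\|_2^2+\rho-\|z_{\bar U}\|_2^2=\rho+\|z_U\|_2^2\le20\rho .
\]
Split the weights of Lemma~\ref{lem:noise} as $w'=w_U$ and $w''=w_{\bar U}$. Since $V=\rho/a_j$,
\[
\|w'\|_1\le s_j+20a_j\le M_j,\qquad\|w''\|_1\le a_j/\eps\le\eta B_j,\qquad\|w''\|_\infty\le\omega:=\min\{1,a_j/k\}.
\]
Moreover,
\[
\frac{\gamma D_jt_j}{2\omega}\ge\frac{\gamma K^3L\,kt_j}{2a_j^2}=\frac{\gamma K}{2}\,4^jL\ge4^jL .
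\]
By Lemma~\ref{lem:noise}(a), the probability that $\mathcal G_j$ holds and $|X_j|>2(t_j-1)$ is at most $2e^{-4^jL}$. These bounds sum to at most $4e^{-L}$.

\medskip\noindent\textbf{Accumulated Error.} Apply Jensen's inequality with exponent $K^3L/(a_jD_j)\le1$ to Lemma~\ref{lem:noise}(b). By~\eqref{eq:sa}, for every outcome of the earlier rounds,
\[
\E\left[\exp\left(\frac{\gamma K^3L}{16\rho}Z_j\right)\,\middle|\,\Phi_0,\dots,\Phi_{j-1}\right]\le\exp\left(\frac{6K^3Ls_j}{a_j}\right)\le\exp\left(72K^2L\,2^{-j}\right).
\]
Multiplying over $j$ and using Markov's inequality, we get
\[
\Pr\Big\{3\sum\nolimits_{j\le J}Z_j>\rho\Big\}\le\exp\left(144K^2L-\gamma K^3L/48\right)\le e^{-L}.
\]
If $\mathcal G_{J+1}$ fails although $3\sum_jZ_j\le\rho$, then $\mathcal G_j$ holds for the first $j$ with $|X_j|>2(t_j-1)$. The total failure probability is therefore at most $5e^{-L}=\delta$.

\medskip\noindent\textbf{Number of Measurements.} Since $M_j\ge\bar s_j$, we have $\log(en/M_j)\le\log(en/k)+\Oh(2^j)$. Also $a_j^2/t_j=K^24^{-j}k$. So the number of rows of $\Phi_j$ is
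\[
\Oh_\alpha(B_jD_j^*)=\Oh_\alpha\left(\eps^{-1}\left(2^{-j}k\log(en/k)+L\right)\right).
\]
There are $J+1=\Oh(\log\log(4k))$ rounds, and the total is $\Oh_\alpha(m_0)$.

\medskip\noindent\textbf{Runtime.} Since $B_j=\Oh(k/\eps)$, the calls to Lemma~\ref{lem:decode} take time $\tOh((k/\eps)^\alpha m_0)$ in all. Next, $t_j\ge1$ and $2^j\le\log_2(2k)$ give $D_j=\tOh(\sqrt k+L/\sqrt k)$. Since $\hat x$ is $15k$-sparse, the products $\Phi_j\hat x$ take time $\tOh(k^{3/2}+\sqrt kL)$.
\end{proof}

\section{Optimal Number of Measurements}\label{sec:tight}

\subsection{Toolkit}

We use four standard facts.

\begin{fact}[Gaussian Embedding, see~\cite{Vershynin18}]\label{fact:embed}
There is a constant $C$ such that the following holds. Let $E\subseteq\R^n$ be a subspace of dimension $d$, let $\theta\in(0,1)$, and let $m\ge C\theta^{-2}(d+u)$ with $u\ge0$. If $G\in\R^{m\times n}$ has independent $N(0,1/m)$ entries, then with probability at least $1-2e^{-u}$,
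\[
|\langle Gv,Gv'\rangle-\langle v,v'\rangle|\le\theta\|v\|_2\|v'\|_2\qquad\text{for all }v,v'\in E .
\]
\end{fact}

\begin{fact}[$\ell_1$ Minimization, \cite{Candes08}]\label{fact:l1}
Suppose that $\left|\|Gv\|_2^2-\|v\|_2^2\right|\le0.3\|v\|_2^2$ for all $2k$-sparse $v$. Then a minimizer $x^*$ of $\|v\|_1$ subject to $Gv=Gx$ satisfies $\|x^*-x\|_2=\Oh(\|x_{-k}\|_1/\sqrt k)$.
\end{fact}

\begin{fact}[Random Projection, \cite{DG03}]\label{fact:proj}
Let $P$ project onto a uniformly random $m$-dimensional subspace of $\R^n$. For each $r$, we have $\|Pr\|_2^2\ge\frac m{2n}\|r\|_2^2$ with probability at least $1-e^{-m/11}$.
\end{fact}

\begin{fact}[Divergence, see~\cite{CT06}]\label{fact:kl}
For probability measures $\pi,\pi'$ and an event $E$,
\[
\KL(\pi\|\pi')\ge\pi(E)\log\frac1{\pi'(E)}-\log2\qquad\text{and}\qquad\KL(\pi\|\pi')\ge2\left(\pi(E)-\pi'(E)\right)^2 .
\]
\end{fact}

\subsection{Proof of the Upper Bound}

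\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\Lambda=\Omega(n)$ we measure all of $x$. So assume that $\Lambda/n$ is below a small constant.

\medskip\noindent\textbf{The Bound $\Lambda/\eps$.} Let $\eps>0$ and $\theta=\sqrt{\eps/12}<0.3$. Take a Gaussian matrix $G$ with $\Oh(\Lambda/\eps)$ rows. By a union bound, with probability $1-\delta$ the conclusion of Fact~\ref{fact:embed} holds on every subspace spanned by $x$ and $11k$ coordinate vectors. Assume that it does.

Given a $5k$-sparse vector $v$, compute $\tilde x=v+G^\top(Gx-Gv)$ and let $v'$ consist of its $5k$ largest entries. We have $\tilde x-x=(G^\top G-\mathrm{Id})(x-v)$. Hence $\|(\tilde x-x)_A\|_2\le\theta\|x-v\|_2$ whenever $|A|\le6k$. Apply Lemma~\ref{lem:trunc} with $r=x$, $\tau_i=|\tilde x_i-x_i|$, $s=k$, $S=H_k(x)$ and $X=\emptyset$. It gives
\[
\|x-v'\|_2^2\le\|x_{-k}\|_2^2+\frac\eps4\|x-v\|_2^2 .
\]
Start this iteration from the vector $v$ of the $k$ largest entries of $x^*$ from Fact~\ref{fact:l1}. Then
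\[
\|x-v\|_2\le\|x_{-k}\|_2+2\|x-x^*\|_2=\Oh(\sqrt n)\,\|x_{-k}\|_2 .
\]
After $l$ steps the squared error is at most $(1+\eps/3+\Oh(n)(\eps/4)^l)\|x_{-k}\|_2^2$. So $\Oh(\log n)$ steps suffice.

\medskip\noindent\textbf{The Bound $\sqrt{n\Lambda}$.} Let $\eps'=\sqrt{\Lambda/n}$, and let $v$ be the output of the system above for $(\eps',\delta/2)$. It uses $\Oh(\sqrt{n\Lambda})$ measurements. Independently, measure $Px$, where $P$ projects onto a random subspace of dimension $\lceil22\sqrt{n\Lambda}\rceil\le n$. Output $\hat x=v+Px-Pv$.

The dimension is at least $22\Lambda$. So Fact~\ref{fact:proj} applies to $x-v$, except with probability $e^{-2\Lambda}\le\delta/2$. With probability at least $1-\delta$ we thus have
\[
\|x-\hat x\|_2^2=\|x-v\|_2^2-\|P(x-v)\|_2^2\le(1-\eps')(1+\eps')\|x_{-k}\|_2^2\le\|x_{-k}\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
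Consider a system with $m\ge1$ measurements. We may assume that $m\le10^{-4}n$. We shall prove that
\begin{equation}\label{eq:goal}
\Lambda=\Oh\left(m^2/n+\eps m\right),
\end{equation}
which implies the theorem. Any coins of the decoder are regarded as part of $\Phi$. Let $P$ project onto the row space of $\Phi$, and let $Q=\mathrm{Id}-P$.

\medskip\noindent\textbf{Hard Distribution.} Define $\mu>0$ by $k\mu^2=10^4(m+\eps n)$. Fix $k$ disjoint groups of $b=\lfloor n/k\rfloor$ coordinates. The vector $u$ has one nonzero entry in each group, at a uniform position and with a uniform value in $\{-\mu,\mu\}$, all independently. Let $g\sim N(0,\mathrm{Id}_n)$ be independent of $u$ and $\Phi$, and let $x=u+g$. Then $\|x_{-k}\|_2\le\|g\|_2$.

We use two laws for the triple $(\Phi,u,y)$. Under $\pi_1$ we set $y=Pu+Pg=Px$, and under $\pi_0$ we set $y=Pg$. Given $\Phi$ and $u$, these are standard Gaussians on the row space whose means differ by $Pu$. Since $\E uu^\top\preceq(\mu^2/b)\,\mathrm{Id}$ and $b\ge n/(2k)$,
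\begin{equation}\label{eq:kl}
\kappa:=\KL(\pi_1\|\pi_0)=\KL(\pi_0\|\pi_1)=\tfrac12\E\|Pu\|_2^2\le k\mu^2m/n .
\end{equation}
Under both laws, put $\hat x=\mathcal R(\Phi,\Phi y)$ and $\hat u=y+Q\hat x$. Define the events
\[
\mathcal A=\left\{\|\hat u-u\|_2^2\le3\|y-Pu\|_2^2+2\eps n\right\},\qquad
\mathcal B=\left\{3\|y-Pu\|_2^2+2\eps n\le k\mu^2/20\right\}.
\]
Under either law, the left side in $\mathcal B$ has mean at most $3m+6\kappa+2\eps n\le9\cdot10^{-4}k\mu^2$. So $\mathcal B$ has probability at least $0.98$ under both.

\medskip\noindent\textbf{With Spikes.} Under $\pi_1$ we have $\Phi y=\Phi x$. Let $h=Q(u-\hat x)$. Then
\[
\|\hat u-u\|_2^2=\|Pg\|_2^2+\|h\|_2^2\qquad\text{and}\qquad\|x-\hat x\|_2^2\ge\|Qg+h\|_2^2 .
\]
Condition on $(\Phi,u,Pg)$, which determines $h$ and $\mathcal A$. The vector $Qg$ is still a centred Gaussian. By Markov's inequality and symmetry, with probability at least $1/4$ we have both $\|Qg\|_2^2\le2n$ and $\langle Qg,h\rangle\ge0$. If this happens and $\mathcal A$ fails, then
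\[
\|x-\hat x\|_2^2\ge\|Qg\|_2^2+\|h\|_2^2>\|Qg\|_2^2+2\|Pg\|_2^2+2\eps n\ge(1+\eps)\|g\|_2^2 ,
\]
and the decoder fails. Hence $\pi_1(\mathcal A^c)\le4\delta\le0.1$, and so $\pi_1(\mathcal A\cap\mathcal B)\ge1/2$.

\medskip\noindent\textbf{Without Spikes.} Under $\pi_0$ the vector $\hat u$ is independent of $u$. Within a group, the $2b$ possible values of $u$ are at pairwise distance at least $\sqrt2\mu$. So at most one of them is at squared distance less than $\mu^2/2$ from $\hat u$ on that group. On $\mathcal A\cap\mathcal B$ we have $\|\hat u-u\|_2^2\le k\mu^2/20$, so $u$ takes that value in all but at most $k/10$ groups. Therefore
\[
\pi_0(\mathcal A\cap\mathcal B)\le\binom{k}{\lfloor k/10\rfloor}(2b)^{-0.9k}\le2^{k/2}(2b)^{-0.9k}\le(2b)^{-0.4k}<0.76 .
\]
In particular, $\pi_0(\mathcal A^c)\ge0.2$.

\medskip\noindent\textbf{Comparing the Two Laws.} Apply Fact~\ref{fact:kl} to $\mathcal A\cap\mathcal B$ with $(\pi,\pi')=(\pi_1,\pi_0)$, and to $\mathcal A^c$ with $(\pi,\pi')=(\pi_0,\pi_1)$. We obtain
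\[
\kappa+\log2\ge\frac k5\log(2b),\qquad\kappa+\log2\ge\frac15\log\frac1{4\delta},\qquad\kappa\ge0.02 .
\]
Since $2b\ge\max\{2,n/k\}$, we have $\log(en/k)\le3\log(2b)$. Thus $\Lambda\le20\kappa+22\log2=\Oh(\kappa)$. Together with~\eqref{eq:kl} and the choice of $\mu$, this is~\eqref{eq:goal}.
\end{proof}

\appendix

\section{Clustering}\label{app:cluster}

We prove Lemma~\ref{lem:cluster}. As in~\cite{LNNT16}, we repeatedly find a sparse cut and repair it so that it splits no cluster. Our repair is a single minimum-cut computation, in the spirit of Andersen and Lang~\cite{AL08}.

Consider a multigraph of maximum degree at most $\Delta$ on a set $A$ with $|A|\ge2$. For $0<|P|\le|A|/2$ let $\phi(P)=e(P,A\setminus P)/(\Delta|P|)$, and let $\phi^*$ be the minimum of $\phi$. By the algorithmic form of Cheeger's inequality (see~\cite{HLW06}), a set $P$ with $\phi(P)\le3\sqrt{\phi^*}$ can be found in deterministic polynomial time.

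\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Let $G$ be the partial lift. We define a procedure $\textsc{Split}(A)$ on the induced graph $G[A]$. If $|A|=1$, it outputs $A$. Otherwise it computes $P$ as above, and outputs $A$ if $\phi(P)\ge1/10$. In the remaining case it finds, by a minimum $s$--$t$ cut, a set $P'\subseteq A$ that minimizes
\[
\Psi(P')=e(P',A\setminus P')+\frac{\Delta}{10}\,|P'\mathbin{\triangle}P| ,
\]
and it recurses on $P'$ and $A\setminus P'$. Both are nonempty, because $\Psi(P)<\Delta|P|/10=\Psi(\emptyset)\le\Psi(A)$.

We run $\textsc{Split}$ on the ball of radius $2\lceil\log_{1.39}c\rceil$ around each of the $cN$ vertices of $G$. Each ball has $\poly(c)$ vertices. For each output set $A$ we list a map $f'$ such that $(v,f'(v))\in A$ whenever $A$ meets $\{v\}\times[N]$. The time and the length of the list are $N\poly(c)$.

\medskip\noindent\textbf{The Cluster of $f$.} Let $f$ and $F_0$ be as in the lemma. Starting from $F=F_0$, repeatedly add to $F$ a vertex of $\mathcal H_c$ with more than $\Delta/10$ edges into $F$. If $F_0$ is empty, nothing is added. Otherwise $|F|$ never reaches $2|F_0|$. At that moment $F$ would span more than $\Delta|F|/20$ edges, so fewer than $0.9\Delta|F|$ edges would leave it, contrary to Fact~\ref{fact:expander}. Thus $|F|\le2\beta c$ at the end.

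Let $W=\{(v,f(v)):v\notin F\}$. Then $G[W]$ is a copy of $\mathcal H_c-F$, and the edges leaving $W$ lie over distinct edges of $\mathcal H_c$ into $F$. So at most $\Delta/10$ edges leave $W$ at any one vertex, and at most $2\beta\Delta c$ leave it in all. For $W_1\subseteq W$ with $|W_1|\le|W|/2$, Fact~\ref{fact:expander} gives
\begin{equation}\label{eq:core}
e(W_1,W\setminus W_1)\ge(0.495-0.1)\Delta|W_1|\ge0.39\Delta|W_1| .
\end{equation}
Balls in $G[W]$ therefore grow by a factor of at least $1.39$ until they contain more than half of $W$. Hence $W$ lies inside one of the balls given to $\textsc{Split}$.

\medskip\noindent\textbf{The Cluster Is Never Split.} Suppose that $W\subseteq A$ and that $P'$ cuts $W$ into two nonempty parts. Move the smaller part $W_1$ to the other side. By~\eqref{eq:core}, this changes $\Psi$ by at most $(-0.39+0.1+0.1)\Delta|W_1|<0$, which contradicts the choice of $P'$. So some output set $A$ contains $W$.

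\medskip\noindent\textbf{Little Else Remains.} Suppose that $|A\setminus W|\ge c/20$. Then the cut between $W$ and $A\setminus W$ shows that $\phi^*\le40\beta$. This gives $\phi(P)\le3\sqrt{40\beta}<1/10$, so $A$ would not have been output. Hence $|A\setminus W|<c/20$. The map listed for $A$ thus agrees with $f$ on at least $c-2\beta c-c/20\ge9c/10$ points outside $F$, and $F$ contains $F_0$.
\end{proof}

\end{document}
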